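\documentclass[11pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\proj{\mathbb{P}}
\def\ep{\varepsilon}
\def\mr{M_{\R}}
\def\mb{\mathbf{m}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{Seshadri constants via parametrized curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

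\begin{abstract}
Ito bounded the Seshadri constant of a toric variety at a general point
in terms of a projection and a slice of its polytope.
We give a short proof of this theorem from the definition of nefness,
by counting zeros and poles of monomials on a curve.
We also recover his results on hypersurfaces and on Fano 3-folds
with Picard number one without toric degenerations.
\end{abstract}

\maketitle

\section{Introduction}

Demailly \cite{Dem} introduced the following measure of the local positivity of a line bundle.

\begin{defn}
Let $p$ be a closed point of a projective scheme $X$,
and let $\mu:\widetilde{X}\to X$ be its blowing up, with exceptional divisor $E$.
For a nef $\R$-line bundle $L$ on $X$, the \textit{Seshadri constant} is
\[
\ep(X,L;p):=\sup\{\,t\geq 0 \mid \mu^*L-tE \text{ is nef}\,\}.
\]
\end{defn}

Lower bounds are hard to obtain, since they concern all curves through $p$ at once.
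This is so even for toric varieties, when $p$ lies in the maximal orbit.

Let $M$ be a lattice of rank $n$.
Let $P\subset\mr$ be an $n$-dimensional polytope which is \textit{quasi-rational},
that is, whose facets have rational normal vectors.
Integral and rational polytopes are examples.
It defines a toric variety $X_P$ with an ample $\R$-divisor $L_P$,
and we set
\[
\ep(P):=\ep(X_P,L_P;1_P),
\]
where $1_P$ is the identity of the torus.
Eckl \cite[Theorem 2.2]{Ec} obtained a lower bound for $n=2$ by separating jets.
The main theorem of Ito's paper \cite{It1} extends it to all dimensions.
Our purpose is to give a simpler proof of that theorem.

\begin{thm}[{\cite[Theorems 1.3, 3.6]{It1}}]\label{main}
Let $\pi:\mr\to M'_{\R}$ be induced by a surjection of $M$ onto a lattice $M'$ of rank $r$.
Let $P\subset\mr$ be a quasi-rational polytope of dimension $n$,
and let $u'\in\pi(P)$ be a point whose slice $P(u'):=P\cap\pi^{-1}(u')$ has dimension $n-r$.
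Then
\[
\min\{\ep(\pi(P)),\,\ep(P(u'))\}\ \leq\ \ep(P)\ \leq\ \ep(\pi(P)).
\]
If $r=1$, then $\ep(\pi(P))$ is the length $|\pi(P)|$.
\end{thm}

Here $P(u')$ is translated into $\ker\pi$, with the lattice $M\cap\ker\pi$.
In \cite{It1}, $P$ and $u'$ are rational.
The above form is deduced from that case by approximation in \cite[Section 2]{It2};
our proof covers it directly.
For related bounds in terms of the lattice width, see \cite{AI}.

The only earlier proof in all dimensions that we know is the original one,
which rests on three lemmas \cite[Lemmas 3.3--3.5]{It1}.
The first describes the closure of a subtorus as a possibly non-normal toric variety.
The second resolves a rational map $X_P\dashrightarrow X_{P(u')}$
and compares the two polarizations on the resolution.
The third estimates Seshadri constants along a fibration, outside a stable base locus.
It is proved by perturbing nef divisors to ample ones,
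producing very singular members of large multiples, and passing to limits.

We keep Ito's division of curves into those inside and those outside the subtorus,
but we need none of these constructions.
We test nefness on maps from smooth curves, not necessarily birational onto their images.
A rational map from a curve $B$ to the torus is a homomorphism $M\to\C(B)^{\times}$,
so it can be restricted to a sublattice with no reference to a compactification.
Its degree is a sum of maxima over $P$,
and its multiplicity at $1_P$ is a sum of minima over $M$.
Passing to a slice can therefore only lower the degree and raise the multiplicity.

\begin{eg}
Let $P$ be the triangle with vertices $(1,0)$, $(0,1)$, $(-1,-1)$, as in \cite[Example 1.4]{It1}.
A curve through $1_P$ is given by two rational functions $f,g$ on $B$,
and its multiplicity $m$ counts the common zeros of $f-1$ and $g-1$.
If $f=1$, its degree is $2\deg g=2m$, because $P$ has height $2$.
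Otherwise its degree is at least $\frac32\deg f\geq\frac32m$,
because $P$ contains a horizontal segment of length $3/2$.
Hence $\ep(P)\geq3/2$.
\end{eg}

In \cite{It1}, Theorem \ref{main} is applied to non-toric varieties through toric degenerations.
For instance, the above triangle gives the bound $3/2$ for a very general cubic surface.
It is quicker to degenerate to the surface
\[
z_0^3+z_1^2+z_2=0 .
\]
Let $C$ be a curve on it through the origin.
If $z_0$ vanishes on $C$, then $C$ is a smooth conic.
If not, the quadratic polynomial $z_1^2+z_2=-z_0^3$ shows that $2\deg C\geq3\mult_0C$.

To state what this argument gives in general, let $\mb=(m_1,\ldots,m_s)$.
We write $\ep(X,L;\mb)$ for the largest $t$ such that $\mu^*L-t\sum m_iE_i$ is nef
on the blowing up of $s$ very general points.
In particular, $\ep(X,L;1)$ is the Seshadri constant at a very general point.

\begin{thm}[{\cite[Theorems 1.6, 1.10]{It1}}]\label{hyp}
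Let $X\subset\proj^{n+1}$ be a very general hypersurface of degree $d$,
let $\mb\in\N^s\setminus0$, and set $\alpha=\sqrt[n]{d/(m_1^n+\cdots+m_s^n)}$.
Then
\[
\lfloor\alpha\rfloor\leq\ep(X,\calo(1);\mb)\leq\alpha .
\]
\end{thm}

For completeness we also derive the remaining theorem of \cite{It1}.
Here the method is that of Ito and Miura \cite{IM}, and we claim no novelty.

\begin{thm}[{\cite[Theorem 1.8]{It1}}]\label{fano}
Let $X$ be very general in one of the $17$ families of smooth Fano 3-folds with Picard number $1$.
Then $\ep(X,-K_X;1)$ takes the following values.
\[
\begin{array}{c|ccccccc}
\text{index} & 1&1&1&1&2&3&4\\
(-K_X)^3 & 2&4&6&\geq8&\text{any}&54&64\\ \hline
\ep(X,-K_X;1) & 6/5&4/3&3/2&2&2&3&4
\end{array}
\]
\end{thm}

Section 2 restates nefness in terms of parametrized curves.
In Section 3 we prove Theorem \ref{main}, and then treat points of the other orbits.
Theorem \ref{main} depends only on Lemmas \ref{nef} and \ref{formula}.
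Section 4 contains the proofs of Theorems \ref{hyp} and \ref{fano},
and is independent of Section 3.
We work over $\C$.

\section{Preliminary}

\subsection{Notations and conventions}

We include $0$ in $\N$, and we set $\inf\emptyset=+\infty$.
The letter $B$ always denotes a smooth irreducible projective curve.
For $b\in B$, $\ord_b$ is the order of vanishing at $b$, with $\ord_b0=+\infty$.

We recall the construction of $(X_P,L_P)$; see \cite{Fu}.
The projective variety $X_P$ contains the torus $T_M=\Spec\C[M]$ as an open subset,
and the monomial of $u\in M$ is written $x^u$.
It is covered by the charts
\[
U_w=\Spec\C[M\cap\R_{\geq0}(P-w)],
\]
where $w$ runs over the vertices of $P$.
The cones $\R_{\geq0}(P-w)$ are rational.
On $U_w$ the divisor $L_P$ equals $-\operatorname{div}(x^w)$,
where $u\mapsto\operatorname{div}(x^u)$ is extended linearly to $\mr$.
The polytopes $\pi(P)$ and $P(u')$ in Theorem \ref{main} are again quasi-rational.

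\subsection{Seshadri constants}

A \textit{parametrized curve} on a projective scheme $X$ is a non-constant morphism $\gamma:B\to X$.
Its \textit{multiplicity} at $p\in X$ is the length of the fiber over $p$, namely
\[
m_p(\gamma):=\sum_{b\in\gamma^{-1}(p)}\min_f\,\ord_b(f\circ\gamma),
\]
where $f$ runs over any set of generators of the maximal ideal $\m_p$.
The next lemma is a form of the usual description of Seshadri constants by curves
(cf.\ \cite[Proposition 5.1.5]{La}).

\begin{lem}\label{nef}
Let $\mu:\widetilde X\to X$ be the blowing up of distinct points $p_1,\ldots,p_s$,
let $L$ be nef on $X$, and let $t_1,\ldots,t_s\geq0$.
Then $\mu^*L-\sum t_iE_i$ is nef if and only if
$\deg\gamma^*L\geq\sum t_i\,m_{p_i}(\gamma)$
for all parametrized curves $\gamma$ on $X$.
In particular,
\[
\ep(X,L;p)=\inf_{\gamma}\frac{\deg\gamma^*L}{m_p(\gamma)},
\]
where $\gamma$ runs over the parametrized curves through $p$.
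\end{lem}

\begin{proof}
Nefness means non-negative degree on all parametrized curves on $\widetilde X$.
For those inside some $E_i$ this is automatic, since $-E_i|_{E_i}$ is ample.
The others are exactly the lifts $\widetilde\gamma$ of the parametrized curves $\gamma$ on $X$.
As $\m_{p_i}$ generates the ideal of $E_i$, we have $\deg\widetilde\gamma^*E_i=m_{p_i}(\gamma)$.
\end{proof}

We call $\deg\gamma^*L/m_p(\gamma)$ the \textit{ratio} of $\gamma$.

\section{Seshadri constants on toric varieties}

\subsection{At a point in the maximal orbit}

\begin{defn}\label{data}
Let $\calc(M)$ be the collection of non-trivial homomorphisms
\[
\gamma:M\to\C(B)^{\times},\qquad u\mapsto\gamma^u,
\]
with $B$ arbitrary, for which the finite set
$Z(\gamma):=\{\,b\in B\mid\gamma^u(b)=1\text{ for all }u\in M\,\}$
is non-empty.
For $b\in B$, let $v_b:\mr\to\R$ be the linear extension of $u\mapsto-\ord_b\gamma^u$.
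It is zero for all but finitely many $b$.
For a polytope $Q\subset\mr$ of any dimension, we set
\[
d_Q(\gamma):=\sum_{b\in B}\max_{u\in Q}v_b(u),
\qquad
m(\gamma):=\sum_{b\in Z(\gamma)}\min_{u\in M}\ord_b(\gamma^u-1).
\]
\end{defn}

A rational function has as many zeros as poles, so $\sum_bv_b=0$.
Hence $d_Q(\gamma)$ does not change when $Q$ is translated.

\begin{rem}
Both quantities are familiar.
The vectors $v_b$ record the degree of a curve in a torus in tropical geometry (see e.g.\ \cite{Sp}).
The number $m(\gamma)$ is the degree of the greatest common divisor of the $\gamma^u-1$;
for the relation of such divisors to blowing ups, see Silverman \cite{Si}.
\end{rem}

\begin{lem}\label{formula}
Let $P\subset\mr$ be a quasi-rational polytope of dimension $n$.
The parametrized curves on $X_P$ through $1_P$ correspond to the elements $\gamma\in\calc(M)$,
with $\deg\gamma^*L_P=d_P(\gamma)$ and $m_{1_P}(\gamma)=m(\gamma)$.
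Hence
\[
\ep(P)=\inf_{\gamma\in\calc(M)}\frac{d_P(\gamma)}{m(\gamma)}.
\]
\end{lem}

\begin{proof}
Homomorphisms $M\to\C(B)^{\times}$ correspond to rational maps $\gamma:B\dashrightarrow T_M$
by $\gamma^u=x^u\circ\gamma$,
and thus to morphisms $B\to X_P$ whose image meets $T_M$.
The preimage of $1_P$ is $Z(\gamma)$, which gives the correspondence.
The functions $x^u-1$ generate $\m_{1_P}$, so $m_{1_P}(\gamma)=m(\gamma)$.

Given $b\in B$, choose a vertex $w$ with $\gamma(b)\in U_w$.
The coefficient of $b$ in $\gamma^*L_P$ is $v_b(w)$.
Monomials which are regular on $U_w$ have no pole at $b$, so $v_b\leq0$ on $P-w$.
Thus $v_b(w)=\max_Pv_b$, and summing over $b$ gives $\deg\gamma^*L_P=d_P(\gamma)$.
The last formula now follows from Lemma \ref{nef}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $K=M\cap\ker\pi$, and let $Q\subset K_{\R}$ be a translate of $P(u')$.
We use Lemma \ref{formula} for $P$, $\pi(P)$, and $Q$.
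Let $\gamma\in\calc(M)$.

\smallskip\noindent
Case 1. $\gamma|_K$ is trivial.

These $\gamma$ are exactly the compositions $\gamma'\circ\pi$ with $\gamma'\in\calc(M')$.
By Definition \ref{data}, $d_P(\gamma)=d_{\pi(P)}(\gamma')$ and $m(\gamma)=m(\gamma')$.
So the infimum of their ratios equals $\ep(\pi(P))$.

\smallskip\noindent
Case 2. $\gamma|_K$ is non-trivial.

Since $Z(\gamma)\subset Z(\gamma|_K)$, we have $\gamma|_K\in\calc(K)$, and
\[
d_P(\gamma)\ \geq\ d_Q(\gamma|_K)\ \geq\ \ep(Q)\,m(\gamma|_K)\ \geq\ \ep(Q)\,m(\gamma).
\]
The first inequality holds because $P$ contains a translate of $Q$.
The last holds because a minimum over $K$ is at least the minimum over $M$.

\smallskip
Case 1 gives the upper bound, and the two cases together give the lower bound.
If $r=1$, then $X_{\pi(P)}=\proj^1$ and $\ep(\pi(P))=\deg L_{\pi(P)}=|\pi(P)|$.
\end{proof}

\subsection{At a point in any orbit}

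Let $P$ be integral.
A face $\sigma$ of $P$ corresponds to an orbit $O_\sigma$,
whose closure is the toric variety $X_\sigma$, and $L_P$ restricts to $L_\sigma$.
Suppose that $\sigma$ is a facet of a face $\tau$.
Let $\lambda_\tau$ be the primitive integral affine function on the affine span of $\tau$
which is zero on $\sigma$ and non-negative on $\tau$.
We set $\ell_\tau=\max_\tau\lambda_\tau$.
This is the lattice length of the image of $\tau$ under the projection along $\sigma$.

\begin{prop}[{\cite[Proposition 3.12]{It1}}]
For $p\in O_\sigma$, we have
\[
\ep(X_P,L_P;p)=\min\{\ep(\sigma),\,\min_\tau\ell_\tau\},
\]
where $\tau$ runs over the faces of $P$ having $\sigma$ as a facet.
\end{prop}

\begin{proof}
By a translation and the torus action, we may assume that $0$ is a vertex of $\sigma$ and $p=1_\sigma$.
The ratios of curves inside $X_\sigma$ have infimum $\ep(\sigma)$.
The curve $\proj^1\to X_\tau$ given by $u\mapsto z^{\lambda_\tau(u)}$ passes through $p$ at $z=0$,
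and has degree $\ell_\tau$ by Lemma \ref{formula}.
This proves ``$\leq$''.

Now let $\gamma$ pass through $p$ and not lie in $X_\sigma$.
We use the same monomial as \cite[Claim 3.13]{It1}.
The generic point of $B$ maps into $O_\rho$ for a face $\rho\supsetneq\sigma$.
Choose a face $\tau\subset\rho$ having $\sigma$ as a facet,
a vertex $w\in\tau$ with $\lambda_\tau(w)=\ell_\tau$,
and $e\in M\cap\R\tau$ with $\lambda_\tau(e)=1$.
On the neighborhood $\Spec\C[M\cap(\R_{\geq0}P+\R\sigma)]$ of $p$,
the section $x^0$ generates $L_P$, the function $x^e$ vanishes at $p$,
and $x^{w-\ell_\tau e}$ is a unit.
So $x^w$ is a section of $L_P\otimes\m_p^{\ell_\tau}$.
It has no zero on $O_\rho$, since $w\in\rho$.
Counting its zeros on $B$ gives $\deg\gamma^*L_P\geq\ell_\tau\,m_p(\gamma)$.
\end{proof}

\section{Seshadri constants on non-toric varieties}

Let $\gamma:B\to\proj^N$ pass through the origin $p$ of $\A^N\subset\proj^N$,
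and write $\deg\gamma=\deg\gamma^*\calo(1)$.
Let $g$ be a polynomial of degree at most $e$.
If $g\circ\gamma=h\circ\gamma\neq0$ for some $h\in\m_p^a$,
then counting the zeros of $g$ as a section of $\gamma^*\calo(e)$ gives
\begin{equation}\tag{$*$}
e\deg\gamma\ \geq\ a\,m_p(\gamma).
\end{equation}
As in \cite{IM}, we find $g$ and $h$ by splitting a defining equation in two.

\subsection{Hypersurfaces and complete intersections in projective spaces}

Let $n\geq1$, and let $X^n_{d_1,\ldots,d_k}\subset\proj^{n+k}$
be a very general complete intersection of type $(d_1,\ldots,d_k)$.
We need the usual semicontinuity in the following form.

\begin{lem}\label{semi}
Let $X_0\subset\proj^{n+k}$ be the scheme defined by any forms of degrees $d_1,\ldots,d_k$.
Let $p_1,\ldots,p_s\in X_0$ be distinct points at which their differentials are independent.
If $\mu^*\calo(1)-\sum t_iE_i$ is nef for these points and some rational $t_i\geq0$,
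then it is nef for very general points of $X^n_{d_1,\ldots,d_k}$.
\end{lem}

\begin{proof}
The space $S$ of all such tuples of forms and points is smooth over the space of forms,
with irreducible general fiber. Hence $S$ is irreducible.
The universal scheme over $S$ is smooth along the $s$ sections,
so blowing them up commutes with passing to fibers.
Let $D$ be the divisor in question on the blown up family, and let $A$ be relatively ample.
In a proper family, ampleness on fibers is an open condition \cite[Theorem 1.2.17]{La}.
Applying this to $D+A/j$ for all $j\geq1$ shows that $D$ is nef on a very general fiber.
\end{proof}

The next lemma takes the place of the toric estimates in \cite[Section 4.1]{It1}.

\begin{lem}\label{diag}
Let $c_0\geq\cdots\geq c_l\geq1$ be integers,
and let $z_0,\ldots,z_l$ be some of the coordinates of $\A^N$.
Let $\gamma$ be a parametrized curve through the origin $p$,
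on which $z_0^{c_0}+\cdots+z_l^{c_l}$ vanishes but some $z_i$ does not.
Then the ratio of $\gamma$ is at least $\min_{0\leq i<l}c_i/c_{i+1}$.
\end{lem}

\begin{proof}
Take the first $i$ such that $z_i$ does not vanish on $\gamma$.
Then $i<l$, and
\[
z_{i+1}^{c_{i+1}}+\cdots+z_l^{c_l}=-z_i^{c_i}\neq0
\]
on $\gamma$. By $(*)$, we get $c_{i+1}\deg\gamma\geq c_i\,m_p(\gamma)$.
\end{proof}

\begin{prop}\label{ci}
For $1\leq j\leq k$, take integers $d_j\geq c_{j,0}\geq\cdots\geq c_{j,l_j}=1$,
where $l_j\in\N$ and $\sum_jl_j=n$. Then
\[
\ep(X^n_{d_1,\ldots,d_k},\calo(1);1)\ \geq\ \min_{j,\ i<l_j}\frac{c_{j,i}}{c_{j,i+1}} .
\]
\end{prop}

\begin{proof}
Name the $n+k$ affine coordinates $z_{j,i}$, with $0\leq i\leq l_j$.
Define $X_0$ by the $k$ polynomials $\sum_iz_{j,i}^{c_{j,i}}$, homogenized to degrees $d_j$.
Their differentials at the origin are independent.
On a curve through the origin some $z_{j,i}$ does not vanish,
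so Lemma \ref{diag} applies to the $j$-th equation.
We conclude by Lemmas \ref{nef} and \ref{semi}.
\end{proof}

\begin{eg}
The choice $c_{j,i}=c^{\,l_j-i}$ gives \cite[Proposition 4.4]{It1}.
If all $d_j\geq2$ and $\sum_jd_j=n+k$,
the choice $c_{j,i}=d_j-i$ gives the lower bound $\min_jd_j/(d_j-1)$ of \cite[Example 4.5]{It1}.
The case $k=1$ is \cite[Example 4.6]{It1}.
For instance, $z_0^{22}+z_1^8+z_2^3+z_3=0$ yields $\ep(X^3_{22},\calo(1);1)\geq8/3$.
\end{eg}

For several points we put each point on its own component,
following Biran \cite{Bi} and Ito \cite{It1}.

\begin{proof}[Proof of Theorem \ref{hyp}]
The upper bound holds because a nef divisor has non-negative top self-intersection.
For the lower bound, we may assume that all $a_j:=\lfloor\alpha\rfloor m_j$ are positive.
Take general points $p_1,\ldots,p_s\in\A^{n+1}$, and set
\[
F_j=\sum_{i=0}^n\bigl(z_i-z_i(p_j)\bigr)^{a_j^{\,n-i}} .
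\]
Then $F_j$ vanishes at $p_j$ with non-zero differential, and at none of the other chosen points.
The product $F_1\cdots F_s$ has degree $\sum a_j^n\leq d$.
Let $X_0$ be defined by its homogenization to degree $d$.

A parametrized curve $\gamma$ on $X_0$ through $p_j$ lies in $F_j=0$,
and so misses the other chosen points.
By Lemma \ref{diag}, $\deg\gamma\geq a_j\,m_{p_j}(\gamma)$.
Hence $\mu^*\calo(1)-\sum a_jE_j$ is nef by Lemma \ref{nef},
and Lemma \ref{semi} finishes the proof.
\end{proof}

\subsection{Fano 3-folds with Picard number one}

The following lemma and its proof are adapted from \cite[Theorems 1.5, 3.1]{IM}.

\begin{lem}\label{lines}
Let $Y\subset\proj^N$ be a closed subscheme which contains the origin $p$ but no line through $p$.
Suppose that $Y\cap\A^N$ is defined by polynomials $F_1,\ldots,F_k$ of degree at most $d$, where $d\geq2$.
Then
\[
\ep(Y,\calo(1);p)\geq d/(d-1).
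\]
Let $f,g$ be the homogeneous parts of $F_1$ of degrees $d-1,d$.
Equality holds if $F_1,\ldots,F_k$ have at most $N-2$ other non-zero homogeneous parts in total.
\end{lem}

\begin{proof}
As there is no line through $p$, the homogeneous parts of the $F_j$ have no common zero in $\proj^{N-1}$.
Given $\gamma$ on $Y$ through $p$, take a part of least degree $i$ which does not vanish on $\gamma$.
On $\gamma$ it equals minus the sum of the higher parts of the same $F_j$.
So $i<d$, and by $(*)$ the ratio of $\gamma$ is at least $(i+1)/i\geq d/(d-1)$.

For the equality, the other parts vanish on some parametrized curve $v:B\to\proj^{N-1}$.
Then $f(v)$ and $g(v)$ are sections of line bundles of positive degree with no common zero,
so neither vanishes identically.
The curve $[\,g(v):-f(v)v\,]$, whose affine part is $-\frac{f(v)}{g(v)}v$, lies on $Y$.
It has degree $d\deg v$ and multiplicity $(d-1)\deg v$ at $p$.
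\end{proof}

We use the following part of the classification; see \cite[Chapters 3, 4, 12]{IP}.

\begin{fact}\label{class}
Let $X$ be as in Theorem \ref{fano}, and let $H$ be the ample generator of $\Pic X$.
\begin{itemize}
\item[(1)] Suppose that the index is $1$.
If $H^3=2$, then $X$ is a double cover of $\proj^3$ branched along a sextic.
If $H^3=4,6,8$, it is a complete intersection of type $(4)$, $(2,3)$, $(2,2,2)$ respectively.
Otherwise $|H|$ embeds $X$ as an intersection of quadrics, which is covered by conics.
\item[(2)] Suppose that the index is $2$.
Then $X$ is a sextic in $\proj(1,1,1,2,3)$,
a double cover of $\proj^3$ branched along a quartic,
a cubic, an intersection of two quadrics, or a section of $G(2,5)$ by three hyperplanes.
\item[(3)] In the remaining cases, $X$ is a quadric or $\proj^3$.
\end{itemize}
\end{fact}

\begin{proof}[Proof of Theorem \ref{fano}]
Let $p\in X$ be very general. All ratios are taken with respect to $H$.

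We first consider the double covers $w^2=h(z_1,z_2,z_3)$,
where $\deg h=2e$ with $e=2,3$, and $p$ lies over $z=0$.
Let $q$ be the Taylor polynomial of order $e$ of the branch of $\sqrt h$ through $p$.
Then $w-q$ is a section of $\calo(eH)\otimes\m_p^{e+1}$.
Its zero scheme $Y$ maps isomorphically onto the surface $h-q^2=0$ in $\proj^3$,
and $h-q^2$ has homogeneous parts only in degrees $e+1,\ldots,2e$.

\smallskip\noindent
Case 1. The index is $1$.

A rational curve through a very general point is free \cite[Chapter 4]{Deb},
and so has anticanonical degree at least $2$.
Thus no line passes through $p$.
If $H^3=2$, Lemma \ref{lines} with $N=3$ and $d=6$ gives $\ep(Y,H|_Y;p)=6/5$,
while $w-q$ shows that curves not in $Y$ have ratio at least $4/3$.
If $H^3=4,6,8$, the equality in Lemma \ref{lines} gives $4/3,3/2,2$ respectively.
In the other cases the lemma gives $\ep(X,H;p)\geq2$, and a conic through $p$ gives equality.

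\smallskip\noindent
Case 2. The index is at least $2$.

We have to show that $\ep(X,H;p)=1$.
A curve through $p$ has ratio at least $1$ unless it lies in all members of $|H|$ through $p$.
Except for the sextic, $|H|$ defines a finite morphism, and no curve does so.
For the sextic, $|H|$ has one base point and defines a dominant map to $\proj^2$.
The only such curve is then the fiber through $p$.
It is smooth at $p$ and has degree $H^3=1$, so its ratio is $1$.

It remains to find a line through $p$ in the other families.
For the double cover, the two parts of $h-q^2$ have a common zero in $\proj^2$.
For the quadric, the cubic, and the intersection of two quadrics,
the equations have $2,3,4$ parts, which have a common zero in $\proj^3,\proj^3,\proj^4$ respectively.
The lines on $G(2,5)$ through $p$ form $\proj^1\times\proj^2$, which meets any three hyperplanes.
The case of $\proj^3$ is clear.
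\end{proof}

\end{document}
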